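\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}
\title{Necessary and Sufficient Conditions for Conflict-Avoiding Codes to Meet the Counting Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A conflict-avoiding code (CAC) schedules transmissions on a collision channel without synchronization or feedback. Let $K(L,w)$ be the largest size of a CAC of length $L$ and weight $w$. For $d\mid w-1$ and a prime $p\geq w$, Lo, Wong, Xu and Zhang gave a sufficient condition for $K(\frac{w-1}{d}p^r,w)=(p^r-1)/(2d)$. We replace it by a necessary and sufficient condition, valid for arbitrary products of primes exceeding $\max(w-1,2d)$. We then consider all lengths. For every $w\geq6$, we show that $K(L,w)$ stays within a constant of $L/(2w-2)$ exactly when the complement of a subgroup of $\Z_L$ of bounded order is tiled by the difference sets of equi-difference codewords. In particular, for $w\geq6$ and $p>\max(w-1,2d)$, the above formula either holds for all $r$, or fails for all $r$ by an amount that grows exponentially with $r$.
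\end{abstract}

\section{Introduction}

Conflict-avoiding codes~\cite{LT05} let users share a slotted channel without a common clock. Each user transmits periodically in the slots listed in its codeword, and two users collide at most once per period, whatever their offsets. If each codeword lists $w$ slots and at most $w$ users are active, all of them succeed in every period. The basic problem is to find how many users a given period can accommodate.

\subsection{Conflict-Avoiding Codes}

For $S\subseteq\Z_L$, write $D(S)=S-S$ and $D^*(S)=D(S)\setminus\{0\}$.

\begin{definition}
A \emph{CAC} of length $L$ and weight $w$ is a family $\C$ of $w$-subsets of $\Z_L$ for which the sets $D^*(S)$, $S\in\C$, are pairwise disjoint. Its largest possible size is $K(L,w)$, which is $0$ if $L<w$.
\end{definition}

Throughout, $w\geq3$, $k=w-1$, $I_t=\{\pm1,\ldots,\pm t\}$, and $\varphi$ is Euler's function. A set is \emph{equi-difference} if it is an arithmetic progression. An equi-difference codeword with generator $g$ has $D^*(S)=I_kg$. A codeword is \emph{exceptional} if $|D^*(S)|<2k$. For fixed $w$, a code has boundedly many exceptional codewords, which gives the \emph{counting bound} $K(L,w)\leq L/(2k)+O_w(1)$ of~\cite{SWC10,SW10}.

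\subsection{Known Optimal Constant-Weight CACs}

For a prime $p$ and $e\mid p-1$, let $H^e(p)$ be the subgroup of index $e$ in $\Z_p^\times$, and let $\mathcal{H}^e(p)$ be its set of cosets. A list with exactly one entry in each coset is a \emph{system of distinct representatives (SDR)} of $\mathcal{H}^e(p)$. The main theorem of Lo, Wong, Xu and Zhang, which builds on~\cite{MMSJ07,SW10}, can be stated as follows.

\begin{theorem}[{\cite[Theorem 6]{LWXZ}}]\label{thm:known}
Let $k=ad$, and let $p\geq w$ be a prime with $2d\mid p-1$. Suppose that
\begin{equation}\label{eq:SDR}
\{j\in I_k:\ j\equiv s\ (\bmod\ a)\}\text{ is an SDR of }\mathcal{H}^{2d}(p)\text{ for every }s\in\Z_a.
\end{equation}
Then $K(ap^r,w)=(p^r-1)/(2d)$ for all $r\geq1$.
\end{theorem}

Wong \emph{et al.}~\cite{WXLSZ} extended the cases $d=1$ and $a=1$ to products of prime powers. Xie and Luo~\cite{XL} gave a product construction, and direct constructions for $a=1,2$. Exact criteria are known for some equi-difference codes, also studied as splitter sets. These include weight three~\cite{Momihara07}, prime lengths with certain weights~\cite{YFG}, and length $2p$ with weight five~\cite{YCFG}. The last paper also shows that $5$ is the only prime with a quasi-perfect splitter set for the multipliers $\{1,2,3\}$. This is a small instance of the kind of gap that we prove in Section~\ref{sec:gap}.

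\subsection{Main Contributions}

Condition~\eqref{eq:SDR} says that a single coset of generators gives a code. The exact condition allows several cosets, of a specified index.

\begin{definition}\label{def:G}
Let $k=ad$, let $p\geq w$ be prime, and let $e$ be the largest divisor of $p-1$ whose prime factors all divide $2d\varphi(a)$. We say that $p$ satisfies \emph{condition} (G) if $2d\mid e$ and there are pairs $(u_i,g_i)\in\Z_a^\times\times\Z_p^\times$, $1\leq i\leq e/(2d)$, such that for every $s\in\Z_a$ the products
\[
jg_i\qquad(1\leq i\leq e/(2d),\ j\in I_k,\ ju_i\equiv s\ (\bmod\ a))
\]
form an SDR of $\mathcal{H}^e(p)$.
\end{definition}

To treat an arbitrary length, we always write $L=an$, where the prime factors of $a$ are at most $k$ and those of $n$ are at least $w$.

\begin{definition}
Let $v$ be coprime to $k!$. A set $\Gamma\subseteq\Z_a\times\Z_v^\times$ is a \emph{packing} if the elements $j\gamma$, for $(j,\gamma)\in I_k\times\Gamma$, are distinct. The other elements of $\Z_a\times\Z_v^\times$ are its \emph{holes}. A packing without holes is a \emph{tiling}, and $v>1$ is \emph{admissible} (for $w$ and $a$) if a tiling exists. Let $n_0$ be the least common multiple of the non-admissible prime powers dividing $n$. The \emph{core} of $L$ is $L_0=an_0$.
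\end{definition}

Our results are listed below and compared with earlier ones in Table~\ref{tab:comparison}. They concern all CACs, whether equi-difference or not.
\begin{enumerate}[1.]
\item If $k=ad$ and the prime factors of $n$ exceed $\max(k,2d)$, then $K(an,w)=(n-1)/(2d)$ if and only if they all satisfy (G). More generally, primes satisfying (G) can be removed from $n$ by an exact formula (Theorem~\ref{thm:exact}).
\item Condition (G) gives optimal codes even for a pair $(w,d)$ for which no prime satisfies~\eqref{eq:SDR} (Corollary~\ref{cor:eleven}).
\item For $w\geq6$, the quantity $L/(2k)-K(L,w)$ is bounded on a set of lengths if and only if their cores are bounded (Theorem~\ref{thm:gap}). No assumption is made on the form of $L$.
\end{enumerate}

\begin{table}[h]
\centering
\begin{tabular}{l|l|l|l}
Reference & Length & Conclusion & Condition\\ \hline\hline
\cite{LWXZ} & $ap^r$, $a\mid k$ & $K=(L-a)/(2k)$ & sufficient\\
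\cite{WXLSZ} & $n$ or $kn$ & $K=(L-a)/(2k)$ & sufficient\\ \hline
Theorem~\ref{thm:exact} & $an$, $a\mid k$ & $K=(L-a)/(2k)$ & necessary and sufficient\\
Theorem~\ref{thm:gap} ($w\geq6$) & arbitrary & $K=L/(2k)+O(1)$ & necessary and sufficient\\ \hline
\end{tabular}
\caption{Results on codes that meet the counting bound.}
\label{tab:comparison}
\end{table}

Section~\ref{sec:add} studies the differences of a codeword that lie outside a subgroup. Section~\ref{sec:exact} proves the exact criterion, and Section~\ref{sec:gap} treats arbitrary lengths. Section~\ref{sec:conclusion} states what remains open.

\section{Additive Combinatorics and Kemperman's Theorem}\label{sec:add}

The \emph{stabilizer} of a set $X$ is the subgroup $\{h:h+X=X\}$. The set is \emph{periodic} if this subgroup is nonzero. In the next two theorems, $A$ and $B$ are nonempty subsets of a nontrivial finite abelian group.

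\begin{theorem}[Kneser; see {\cite[Theorem 5.5]{TV06}}]
If $F$ is the stabilizer of $A+B$, then $|A+B|\geq|A+F|+|B+F|-|F|$.
\end{theorem}

We need only the following part of Kemperman's structure theorem.

\begin{theorem}[{\cite[Theorem 5.1]{Kemperman}; see also \cite[Theorem C]{Lev}}]\label{thm:Kemperman}
Suppose that $|A+B|=|A|+|B|-1$ and $A+B$ is not periodic. Then there are a nonzero subgroup $F$ and nonempty sets $A_0\subseteq A$, $B_0\subseteq B$ such that $A\setminus A_0$ and $B\setminus B_0$ are possibly empty unions of $F$-cosets, and one of the following holds: $\min(|A_0|,|B_0|)=1$; both $A_0$ and $B_0$ are arithmetic progressions; or $A_0+B_0$ is a coset of a nonzero subgroup with at most one element removed.
\end{theorem}

\begin{lemma}\label{lem:critical}
Let $T$ be a $t$-subset of a finite cyclic group $G$, with $t\geq2$ and $|D(T)|\leq2t-1$. Suppose that $T$ is not equi-difference.
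\begin{enumerate}[(i)]
\item $D(T)$ contains a nonzero subgroup, or is a subgroup with an element of order two removed.
\item If $|G|$ is odd and has no prime factor less than $t$, then $D(T)$ is a subgroup of prime order.
\end{enumerate}
\end{lemma}
\begin{proof}
If $D(T)$ is periodic, it contains its stabilizer $F$. In (ii) we then have $t\leq|F|\leq|D(T)|<2t$, so $D(T)=F$ and $|F|$ is prime.

Otherwise $|D(T)|=2t-1$ by Kneser's theorem, and Theorem~\ref{thm:Kemperman} applies to $(T,-T)$. Either $T$ properly contains a coset of a nonzero subgroup, or $D(T)$ is a subgroup with one element removed. That element has order two because $D(T)=-D(T)$. Neither alternative is possible in (ii).
\end{proof}

For the rest of this section, $k=ad$ and $G=\Z_{an}$. The order of a subgroup of $G$ then either divides $a$, or has a prime factor greater than $k$. Part (ii) of the next lemma is the argument of~\cite[Lemma 1 and Theorem 6]{LWXZ}.

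\begin{lemma}\label{lem:basic}
\begin{enumerate}[(i)]
\item If $A,B\subseteq G$ are nonempty and $|A|+|B|=w$, then $|A-B|\geq k$.
\item If a codeword $S$ is exceptional, then $D(S)$ is a subgroup of prime order.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $f$ be the order of the stabilizer of $A-B$. The claim is clear if $f>k$. Otherwise $f\mid k$, and $|A-B|$ is a multiple of $f$ that is at least $k+1-f$.

(ii) Let $F$ be the stabilizer of $D(S)$. If $|F|$ divides $k$, then $|S+F|\geq k+|F|$, so $|D(S)|\geq2k+|F|$ and $S$ is not exceptional. Hence $|F|$ has a prime factor $p>k$. Since $|D(S)|\leq2k<2p$, we get $|D(S)|=|F|=p$.
\end{proof}

We next show that the $2k$ differences of a codeword can be found outside a prescribed subgroup.

\begin{lemma}\label{lem:relative}
Let $N\leq G$ have prime index $p\mid n$. Let $S$ be a non-exceptional codeword whose image $T$ in $G/N$ has $t\geq2$ elements. Then $|D(S)\setminus N|\geq2k$. If equality holds, $t<w$ and $p\geq w+2$, then $T$ is equi-difference and $2t-1<p$.
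\end{lemma}
\begin{proof}
If $t=w$, then $D(S)\setminus N=D^*(S)$ and we are done. Let $t<w$. Let $T_i$ be the set of elements of $T$ with at least $i$ preimages in $S$, and put $t_i=|T_i|$. We use only indices with $t_i>0$, so that $t_1=t$ and $\sum t_i=w$. Put
\[
Y_i=\big((T_i-T)\cup(T-T_i)\big)\setminus\{0\}.
\]
Each element of $Y_i$ has at least $i$ preimages in $D(S)$. Hence $|D(S)\setminus N|\geq\sum|Y_i|$. Each $|Y_i|$ is even. By the Cauchy--Davenport theorem, $|Y_1|\geq\min(p-1,2t-2)$. For $i\geq2$ we have $t+t_i\leq w\leq p$, and so $|Y_i|\geq t+t_i-2$.

\emph{Case 1: $2t-1\geq p$.} Here $\sum|Y_i|\geq(p-1)+(t-2)+(w-t)=p+w-3\geq2k-1$. By parity the sum is at least $2k$. It exceeds $2k$ if $p\geq w+2$.

\emph{Case 2: $2t-1<p$ and $T$ is not equi-difference.} Lemma~\ref{lem:critical}(ii) gives $|Y_i|\geq2t_i-1$ when $t_i=t$, and the estimate above gives the same when $t_i<t$. By parity, $\sum|Y_i|\geq2\sum t_i>2k$.

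\emph{Case 3: $2t-1<p$ and $T$ is equi-difference.} Translate $S$ so that $T=\{0,y,\ldots,(t-1)y\}$. The set $X=(S\setminus N)-(S\cap N)$ lies over $y,\ldots,(t-1)y$, so it is disjoint from $N$ and from $-X$. Lemma~\ref{lem:basic}(i) gives $|X|\geq k$.
\end{proof}

\begin{lemma}\label{lem:equality}
Let $G=\Z_a\times\Z_p$ with $p\geq w+2$ prime, and let $H=\Z_a\times\{0\}$. Let $S$ be a codeword with $|D(S)\setminus H|=2k$ and $D(S)\cap H\neq\{0\}$. Then one of the following holds.
\begin{enumerate}[(A)]
\item There are a subgroup $F\subseteq H\cap D(S)$ of order $f>1$ and an element $g$ with $D(S)\setminus H=I_{k/f}\,g+F$.
\item $d=1$, $a\geq3$, $H\subseteq D(S)$, and the image of $D(S)\setminus H$ in $\Z_p$ has four elements.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:relative} we may write $S=A_0\cup\cdots\cup A_m$, where $A_i\neq\emptyset$ lies over $iy\in\Z_p$, $0\in A_0$, $1\leq m<k$ and $2m<p$. Let $X_i$ be the part of $D(S)$ over $iy$, and let $X=X_1\cup\cdots\cup X_m$. Then $|X|=k$, and Lemma~\ref{lem:basic}(i) gives
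\begin{equation}\label{eq:X}
X=(S\setminus A_0)-A_0=A_m-(S\setminus A_m).
\end{equation}
Let $F$ be the stabilizer of $X$. Its order $f$ divides $k$, so $F\leq H$.

We claim that $A_0\subseteq F$. Let $F_0\leq H$ be generated by $A_0$, and split $S\setminus A_0$ into its nonempty intersections $B$ with the $F_0$-cosets. The sets $B-A_0$ partition $X$, so
\[
\sum_B(|B-A_0|-|B|)=|A_0|-1.
\]
If $B-A_0$ is not a full $F_0$-coset, its stabilizer $F'$ is a proper subgroup of $F_0$, and $A_0$ meets at least two $F'$-cosets. Kneser's theorem then gives Olson's estimate~\cite{Olson}
\[
|B-A_0|-|B|\geq|A_0+F'|-|F'|\geq|A_0|/2.
\]
So at most one set $B-A_0$ is not a full coset. As $|F_0|$ divides $|X|$, all of them are full. Thus $F_0\leq F$, which proves the claim. By symmetry, $A_m\subseteq z+F$ for some $z$.

Now \eqref{eq:X} gives $X_i=A_i+F$ and $X_m=z+F$. For $0<i<m$ we also obtain
\[
X_i=z-X_{m-i},\qquad X_{i+1}-X_1\subseteq X_i.
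\]
The sequence $|X_1|,\ldots,|X_{m-1}|$ is therefore symmetric and non-increasing, hence constant. Moreover $|S+F|=k+f$, so $S$ omits only $f-1$ elements of $S+F$. Any two distinct $F$-cosets in $S+F$ thus contain more than $f$ elements of $S$ together, and one of them contains more than $f/2$. It follows that $D(S)=D(S+F)\supseteq F$.

If $|X_1|=f$, then $X_i=ig+F$ for any $g\in X_1$, and $f=k/m>1$. This is (A).

Let $|X_1|>f$, so that $m\geq2$ and $k=(m-1)|X_1|+f$. If $m\geq3$, then $X_2-x=X_1$ for all $x\in X_1$, so $X_1$ is a coset of a subgroup of $H$. Then $|X_1|$ divides $k$, and hence $f$, which is impossible. Thus $m=2$ and $k<2|X_1|\leq2a$. This gives $d=1$, $a\geq3$ and $|X_1|>a/2$. Therefore $H=X_1-X_1\subseteq D(S+F)=D(S)$, and (B) holds.
\end{proof}

\section{Optimal CACs of Length $\frac{w-1}{d}n$}\label{sec:exact}

\subsection{Layers and group rings}

For $v\mid n$, the \emph{layer} $v$ of $\Z_L=\Z_a\times\Z_n$ consists of the elements whose second coordinate has order $v$. It is a copy of $\Z_a\times\Z_v^\times$ and is closed under multiplication by $I_k$. The following lifting, valid for any $a$, is a form of the product constructions in~\cite{MMSJ07,XL,WXLSZ}.

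\begin{lemma}\label{lem:lift}
Every divisor $v$ of $n$ with $v\nmid n_0$ is admissible. Consequently, $K(L,w)\geq K(L_0,w)+(L-L_0)/(2k)$.
\end{lemma}
\begin{proof}
Such a $v$ is divisible by an admissible prime power $v'$. The full preimage in $\Z_a\times\Z_v^\times$ of a tiling of $\Z_a\times\Z_{v'}^\times$ is a tiling, because each $j\in I_k$ is invertible modulo $v$. These layers yield $(L-L_0)/(2k)$ equi-difference codewords. The remaining layers form the subgroup of order $L_0$.
\end{proof}

For a multiplicative abelian group $U$, we write $[x]$ for the basis elements of $\Z[U]$, and identify a finite multiset with the sum of its elements. The coefficient of $[x]$ in $X$ is $X(x)$, and inequalities are coefficientwise. Put $A^{(\ell)}=\sum_{x\in A}[x^\ell]$. The next lemma is standard in the theory of tilings~\cite{Tijdeman,HK,GT}.

\begin{lemma}\label{lem:dilation}
Let $A,B$ be multisets in a finite abelian group $U$.
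\begin{enumerate}[(i)]
\item If $AB\leq U$, then $A^{(-1)}B\leq U$. In particular, $AB=U$ implies $A^{(-1)}B=U$.
\item If $AB=U$ and $\ell\geq1$ is coprime to $|A|$, then $A^{(\ell)}B=U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds because $x^{-1}y=x'^{-1}y'$ is equivalent to $x'y=xy'$. For (ii) we may take $\ell$ prime. Then $A^{(\ell)}B\equiv A^\ell B=|A|^{\ell-1}U\equiv U\pmod\ell$. So all coefficients of $A^{(\ell)}B$ are positive, and their sum is $|U|$.
\end{proof}

\subsection{Admissible prime powers}

In the rest of this section, $k=ad$.

\begin{proposition}\label{prop:G}
Let $p\geq w$ be prime and $r\geq1$. Then $p^r$ is admissible if and only if $p$ satisfies {\rm(G)}.
\end{proposition}
\begin{proof}
Under (G), the elements $(u_i,g_ih)$ with $h\in H^e(p)$ form a tiling for $p$, which lifts to $p^r$.

Conversely, let $\Gamma$ be a tiling for $v=p^r$. Then $|\Gamma|=\varphi(v)/(2d)$, so $2d\mid p-1$ and $2d\mid e$. If $u$ has additive order $o$, then $2k/o\geq2d$ of the multiples $j(u,g)$ have first coordinate zero. Only $\varphi(v)$ such elements exist, so $\Gamma\subseteq\Z_a^\times\times\Z_v^\times$.

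For $b\mid a$, let $J_b=\{j\in I_{bd}:\gcd(j,b)=1\}$, and let $\pi_b$ reduce the first coordinate modulo $b$. The multiples of $\gamma\in\Gamma$ whose first coordinate has order $b$ are $(a/b)j\gamma$ with $j\in J_b$. Hence a subset $\Gamma$ of $\Z_a^\times\times\Z_v^\times$ is a tiling if and only if
\begin{equation}\label{eq:J}
J_b\,\pi_b(\Gamma)=\Z_b^\times\times\Z_v^\times\qquad\text{for all }b\mid a.
\end{equation}

Write $\Z_v^\times=W\times W'$ with $|W|=e$. Then $|W'|$ is coprime to $2de\varphi(a)$. Choose a positive multiple $\ell$ of $|W'|$ with $\ell\equiv1\pmod{2de\varphi(a)}$. As $|J_b|=2d\varphi(b)$, Lemma~\ref{lem:dilation}(ii) lets us replace $J_b$ by $J_b^{(\ell)}$ in \eqref{eq:J}. The multiset $J_b^{(\ell)}$ is the projection of $J_b$ to $\Z_b^\times\times W$. So $\Gamma'=\Gamma\cap(\Z_a^\times\times W)$ satisfies
\[
J_b^{(\ell)}\pi_b(\Gamma')=\Z_b^\times\times W.
\]
Multiplying by $W'$ shows that $\Gamma'W'$ satisfies \eqref{eq:J}. Since $W'$ is the full preimage of $H^e(p)$, the $e/(2d)$ elements of $\Gamma'$, with second coordinates reduced modulo $p$, verify (G).
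\end{proof}

\subsection{Rigidity of codes of length $ap$}

Suppose that all prime factors of $n$ exceed $2d$, and let $P=\{0\}\times\Z_n$. This subgroup has index $a$, so every codeword $S$ has a $(d+1)$-subset $T$ in one coset of $P$. Kneser's theorem gives $|D^*(T)|\geq2d$. Therefore
\begin{equation}\label{eq:pigeon}
K(an,w)\leq\frac{n-1}{2d}.
\end{equation}
If a code $\C$ has $(n-1)/(2d)$ codewords, then $D^*(T)=D^*(S)\cap P$ has exactly $2d$ elements for each $S\in\C$. By Lemma~\ref{lem:critical}(ii), there are then $y_S\in\Z_n$ such that
\begin{equation}\label{eq:yS}
D^*(S)\cap P=\{0\}\times I_dy_S,\quad\text{and the sets }I_dy_S\text{ partition }\Z_n\setminus\{0\}.
\end{equation}

\begin{proposition}\label{prop:rigid}
Let $p>\max(k,2d)$ be prime, and let $\C$ be a CAC of length $ap$ and weight $w$ with $(p-1)/(2d)$ codewords. Then $p$ is admissible. If $|\C|\geq2$, every codeword is equi-difference.
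\end{proposition}
\begin{proof}
If $|\C|=1$, then $p=2d+1$ and $a\leq2$, and $\{(1,1)\}$ is a tiling. Let $|\C|\geq2$, so that $p>4d$. Two distinct codewords satisfy $|S+S'|=w^2$. Hence $w^2\leq ap\leq kp$, and $p\geq w+2$.

By \eqref{eq:yS}, each $D(S)$ meets $P\setminus\{0\}$ without containing $P$. By Lemma~\ref{lem:basic}(ii), no codeword is exceptional. None lies in a coset of $H=\Z_a\times\{0\}$, as $a<w$. There are $2k|\C|$ elements outside $H$. So Lemma~\ref{lem:relative} shows that the sets $D(S)\setminus H$ have size $2k$ and partition these elements.

Call $S$ \emph{regular} if $D(S)\cap H=\{0\}$. In that case $|D(S)|=2w-1$, and $D(S)$ contains no nonzero subgroup. Nor is $D(S)$ a subgroup with an element of order two removed, since a subgroup of order $2w$ would contain $P$. By Lemma~\ref{lem:critical}(i), $S$ is equi-difference. It thus suffices to prove that all codewords are regular.

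Suppose not, and apply Lemma~\ref{lem:equality}. If some codeword has type (B), call it $S_0$ and put $b=a$. All other codewords are then regular. Otherwise, let $S_0$ have type (A), and let $b$ be the order of its subgroup. Since difference sets are disjoint, in both cases each $S\neq S_0$ satisfies
\[
D(S)\setminus H=I_{k/f}\,(u,y)+F
\]
for some $(u,y)$ and some $F\leq H$ of order $f\geq1$ coprime to $b$. If $u$ has order $o$ in $H/F$, this set meets $P$ in $2k/(fo)$ elements. So $o=a/f$ by \eqref{eq:yS}, and we may take $y_S=(a/f)y$.

Let $H_b\leq\Z_a$ have order $b$. For $S\in\C$, define $\rho_S\in\Z[\Z_p^\times]$ by
\[
\rho_S(x)=|\{h\in H_b:(h,x)\in D(S)\}|.
\]
Then $\sum_S\rho_S=b\,\Z_p^\times$. For $S\neq S_0$, the coset $ju+F$ meets $H_b$ exactly when $a/(bf)$ divides $j$, and then in one element. Hence $\rho_S=I_{bd}[y_S/b]$. With $Y=\sum_{S\in\C}[y_S]$ and $y_0=y_{S_0}$, we obtain
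\[
Z:=I_{bd}[y_0/b]-\rho_{S_0}=I_{bd}[1/b]\,Y-b\,\Z_p^\times.
\]
By \eqref{eq:yS} and Lemma~\ref{lem:dilation}(i), $I_d^{(-1)}Y=\Z_p^\times$. Thus $I_d^{(-1)}Z=0$, that is,
\begin{equation}\label{eq:Z}
\sum_{i\in I_d}Z(ix)=0\qquad\text{for all }x\in\Z_p^\times.
\end{equation}

In type (A), $\rho_{S_0}(iy_0)=b\geq2$ for all $i\in I_d$. The coefficients of $I_{bd}$ are at most $2$ because $bd<p$. When $b=2$ they are at most $1$ because $4d<p$. So $Z(iy_0)<0$ for all $i\in I_d$, contrary to \eqref{eq:Z}.

In type (B), $d=1$ and $Z(x)=Z(-x)$, so \eqref{eq:Z} gives $Z=0$. But $\rho_{S_0}$ is supported on four elements. The support of $I_a[y_0/a]$ has at least six, because $a\geq3$ and $p\geq7$. This is again a contradiction.
\end{proof}

\subsection{The exact criterion}

\begin{theorem}\label{thm:exact}
Let $w-1=ad$, and let all prime factors of $n$ be at least $w$.
\begin{enumerate}[(i)]
\item The number $n_0$ is the largest divisor of $n$ with no prime factor satisfying {\rm(G)}, and
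\[
K(an,w)=K(an_0,w)+\frac{n-n_0}{2d}.
\]
\item Suppose that all prime factors of $n$ exceed $2d$, which is automatic if $a\geq2$. Then $K(an,w)\leq(n-1)/(2d)$, with equality if and only if every prime factor of $n$ satisfies {\rm(G)}.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $p\mid n$ be a prime with $2d\mid p-1$, and let $N$ be the subgroup of index $p$. Its complement has $2ks$ elements, where $s=(n-n/p)/(2d)$ is an integer. At most $K(an/p,w)$ codewords of a code lie in cosets of $N$. By Lemmas~\ref{lem:basic}(ii) and~\ref{lem:relative}, each other codeword has at least $2k$ differences outside $N$, unless its difference set is the subgroup of order $p$. The latter happens at most once, and that codeword still has a difference outside $N$. So there are at most $s$ other codewords, and
\begin{equation}\label{eq:step}
K(an,w)\leq K(an/p,w)+\frac{n-n/p}{2d}.
\end{equation}

(i) Proposition~\ref{prop:G} gives the description of $n_0$. Iterating \eqref{eq:step} gives the upper bound, and Lemma~\ref{lem:lift} gives the lower bound.

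(ii) The inequality is \eqref{eq:pigeon}, and sufficiency follows from (i). Suppose that equality holds, and let $p\mid n$ be prime. The elements of each set $I_dy_S$ in \eqref{eq:yS} have a common order. Counting the elements of order $p$ gives $2d\mid p-1$. Thus \eqref{eq:step} applies to every prime factor of $n$, and iterating it gives $K(ap,w)\geq(p-1)/(2d)$. By Propositions~\ref{prop:rigid} and~\ref{prop:G}, $p$ satisfies (G).
\end{proof}

If $(p-1)/(2d)$ is an integer coprime to $2d\varphi(a)$, then $e=2d$ and (G) is the same as \eqref{eq:SDR}. For these primes the converse of Theorem~\ref{thm:known} holds. In general (G) is strictly weaker, as the following corollaries show.

\begin{corollary}
Let $w\in\{4,5,7\}$, and let all prime factors of $n$ be at least $w$. Then $K((w-1)n,w)=(n-1)/2$ if and only if the following have odd multiplicative order modulo every prime factor of $n$: the number $2$ if $w=4$; the number $3$ if $w=5$; both $2$ and $5$ if $w=7$.
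\end{corollary}
\begin{proof}
Use \eqref{eq:J} with $v=p$ and $d=1$. For $b\leq2$, it says that $\Gamma\uplus-\Gamma$ is the graph of an odd function $u:\Z_p^\times\to\Z_a^\times=\{\pm1\}$. For $b\in\{3,4,6\}$ we have $J_b=\{\pm1,\pm(b-1)\}$, and it says that $u((b-1)x)=u(x)$. Such a function exists exactly when $-1$ is outside the group generated by the numbers $b-1$ with $b\mid a$, $b\geq3$. This means that the group has odd order.
\end{proof}

For example, $K(52,5)=6$, with generators $1,5,7,9,11,23$, although $p=13$ fails \eqref{eq:SDR}. For $(w,d)=(11,2)$, every prime fails \eqref{eq:SDR}: we have $-4\equiv1\pmod5$, and $-4=(1+\sqrt{-1})^4\in H^4(p)$ whenever $4\mid p-1$.

\begin{corollary}\label{cor:eleven}
We have $K(5n,11)=(n-1)/4$ whenever every prime factor $p$ of $n$ is at least $11$ and $-16$, $3$, $-7/2$ have odd order modulo $p$. There are infinitely many such primes.
\end{corollary}
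\begin{proof}
Let $V=\langle-1,2,3,7\rangle\leq\Z_p^\times$. Factoring out the elements of odd order gives a homomorphism $\chi:V\to\Z_8$ with values $4,1,0,5$ at $-1,2,3,7$. Define $\psi:\Z_5^\times\to\Z_8$ by $\psi(2)=6$. The homomorphism $(u,x)\mapsto\psi(u)+\chi(x)$ vanishes at $-1$, and takes the values $0,7,2,6,1,3,5,4$ at $1,2,3,4,6,7,8,9$. Its kernel projects bijectively onto a subgroup of index two in $V$ that does not contain $2$. Choose one element of each pair $\pm\gamma$ in the kernel, and multiply by coset representatives of $V$ in $\Z_p^\times$. The resulting set satisfies \eqref{eq:J} for $b=1,5$. So $p$ satisfies (G).

The rational sixteenth powers in $\Q(\zeta_{16})$ are the numbers $x^{16}$ and $2^8x^{16}$ with $x\in\Q$. Comparing signs and the exponents of $2$ and $7$ shows that $-1$ is not such a number times an element of $\langle-16,3,-7/2\rangle$. By Kummer theory, the field obtained from $\Q(\zeta_{16})$ by adjoining sixteenth roots of these three numbers does not contain $\zeta_{32}$. By Chebotarev's theorem, infinitely many primes $p\equiv17\pmod{32}$ split completely in it. Modulo these primes the three numbers are sixteenth powers, and so have odd order.
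\end{proof}

\section{CACs of Arbitrary Length}\label{sec:gap}

In this section $a$ need not divide $k$. We show that a packing of a layer with few holes can exist only if the layer has a tiling.

\subsection{Repairing a packing}

Let $\Lambda\leq\Q_{>0}$ be generated by a nonempty finite set of primes. Then $\Z[\Lambda]$ is a Laurent polynomial ring, hence a unique factorization domain. For $x\in\Lambda$, let $\|x\|$ be the largest absolute value of an exponent in its prime factorization. Suppose that $\Lambda$ is mapped homomorphically to a finite abelian group $U$, and that $\|x\|\geq\lambda$ for every $x\neq1$ in the kernel.

A \emph{ball} of radius $\rho\in\{1,2,\ldots\}$ is a set $\{ux:x\in\Lambda,\ \|x\|\leq\rho\}$ with $u\in U$. The \emph{width} of a subset of $U$ is the least sum of radii of balls covering it. The width of an element of $\Z[U]$ is that of its support. Width is subadditive, invariant under translation, and at most cardinality. Constants in this subsection do not depend on $U$ or $\lambda$.

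\begin{lemma}\label{lem:width}
Fix $Q_1,Q_2\in\Z[\Lambda]$ with $Q_1\neq0$, a finite set $\Theta\subseteq\Lambda\setminus\{1\}$, and an integer $s\geq1$. There is $\kappa>0$ such that the following hold whenever $X,Y\in\Z[U]$ and $B\subseteq U$ have width at most $\sigma\leq\kappa\lambda$.
\begin{enumerate}[(i)]
\item If $Q_1Y=0$, then $Y=0$.
\item If $Q_2X=Q_1Y$, where $Q_1$ is irreducible and $Q_1\nmid Q_2$, then $X=Q_1h$ for some $h\in\Z[U]$ of width $O(\sigma)$.
\item For each $u\in U$ there is a positive $\ell\equiv1\pmod s$ with $u\theta^\ell\notin B$ for all $\theta\in\Theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $\sigma\geq1$. Let the integer $R\geq1$ bound the norms of the elements of $\Theta$ and of the terms of $Q_1,Q_2$.

Suppose that $Q_2X=Q_1Y$, with $X=0$ in (i). Cover the supports of $X$ and $Y$ by balls of total radius at most $2\sigma$. Join two balls if they meet after both radii are increased by $R$. The identity splits as $Q_2X_i=Q_1Y_i$, where $X_i,Y_i$ are the restrictions to the connected components. A component of total radius $\rho$ has at most $\rho$ balls, so it lies in one ball of radius $2(R+1)\rho$. Translate the center of that ball to $1$, and lift $X_i,Y_i$ to $\widehat X_i,\widehat Y_i\in\Z[\Lambda]$ with terms of norm at most $2(R+1)\rho$.

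For small $\kappa$, the map to $U$ is injective on elements of norm at most $3(R+1)\rho$. Hence $Q_2\widehat X_i=Q_1\widehat Y_i$ in $\Z[\Lambda]$. In (i) this gives $\widehat Y_i=0$. In (ii) it gives $\widehat X_i=Q_1\widehat h_i$. Comparing extreme exponents in each variable shows that the terms of $\widehat h_i$ have norm at most $3(R+1)\rho$. Mapping back to $U$ and summing proves (ii).

For (iii), let $1\leq\ell,\ell'\leq\lambda/(2R)$, and suppose that $u\theta^\ell$ and $u\theta^{\ell'}$ lie in a ball of radius $\rho\leq\lambda/4$. Then $\theta^{\ell-\ell'}$ has the same image as an element of norm at most $2\rho$. By the definition of $\lambda$ the two are equal, so $|\ell-\ell'|\leq2\rho$. Thus at most $3|\Theta|\sigma$ values of $\ell$ in this range are excluded. For small $\kappa$, some $\ell\equiv1\pmod s$ remains.
\end{proof}

Call a finite set $M\subseteq\Lambda$ with $|M|\geq2$ \emph{suitable} if it contains a prime $z$ that occurs in no other element, or if $M=\{1,2,3,4,6\}$. Such an $M$ has degree one in the variable $[z]$, respectively $[3]$, with coprime coefficients. So it is irreducible. If $|M|\geq3$, the two coefficients have different numbers of terms, and inversion interchanges these numbers. Then the irreducible element $M^{(-1)}$ is not a translate of $M$, and so $M\nmid M^{(-1)}$.

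The first step of the next proof is a discrete analogue of Ehrenpreis's proof of the Hartogs extension theorem~\cite{Ehrenpreis}.

\begin{lemma}\label{lem:repair}
Let $M,M'\subseteq\Lambda$ have $m$ elements each, with $M$ suitable and $M\nmid M'$. There is $\kappa>0$ with the following property. If $\Gamma\subseteq U$ satisfies
\[
M\Gamma\leq U,\qquad M'\Gamma\leq U,\qquad \varepsilon:=|U|-m|\Gamma|\leq\kappa\lambda,
\]
then there is a set $\Phi\subseteq U$ such that $M\Phi=U$ and $\Phi-\Gamma$ has width $O(\varepsilon)$. For $m\geq3$, the hypotheses involving $M'$ may be omitted.
\end{lemma}
\begin{proof}
For $m\geq3$ we can take $M'=M^{(-1)}$, by Lemma~\ref{lem:dilation}(i).

\emph{Step 1: an integer solution.} Write $M\Gamma=U-E$ and $M'\Gamma=U-E'$, where $E,E'$ are sets of size $\varepsilon$. Computing $MM'\Gamma$ in two ways gives $M'E=ME'$. By Lemma~\ref{lem:width}(ii), $E=Mh$, where the support $B$ of $h$ has width $O(\varepsilon)$. Put $\Phi=\Gamma+h$. Then $M\Phi=U$, and $\Phi(x)\in\{0,1\}$ for $x\notin B$. It remains to prove $\Phi\geq0$, since $M\Phi=U$ then forces $\Phi$ to be a set.

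\emph{Step 2: dilation.} We claim that
\begin{equation}\label{eq:dilate}
M^{(\ell)}\Phi=U\quad\text{for every nonzero integer $\ell$ coprime to $m!$}.
\end{equation}
The element $M^{(\ell)}\Phi-U$ is annihilated by $M$. By Lemma~\ref{lem:width}(i), it suffices to bound its width by $O(\varepsilon)$, uniformly in $\ell$. For $\ell=-1$ this follows from $M^{(-1)}\Gamma\leq U$. Suppose that \eqref{eq:dilate} holds for $\ell$, and let $q>m$ be prime. Then
\[
M^{(q\ell)}\Phi\equiv(M^{(\ell)})^q\Phi=m^{q-1}U\equiv U\pmod q.
\]
Outside $m$ translates of $B$, the coefficients on the left lie in $[0,m]$, so they equal $1$. This gives the width bound for $q\ell$, and the claim follows by induction.

\emph{Step 3: positivity.} Suppose that $\Phi(x)<0$. First let $z\in M$ be a prime that occurs in no element of $M_0=M\setminus\{z\}$. Let $\Theta$ consist of the numbers $\mu\mu'/(z\xi)$ with $\mu,\mu'\in M_0$ and $\xi\in M$. It includes every $\mu/z$. The exponent of $z$ in each of these numbers is negative, so $1\notin\Theta$. By Lemma~\ref{lem:width}(iii), choose $\ell\equiv1\pmod{m!}$ with $x\theta^\ell\notin B$ for all $\theta\in\Theta$.

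The coefficient of $xz^{-\ell}$ in $M^{(-\ell)}\Phi=U$ is
\[
\Phi(x)+\sum_{\mu\in M_0}\Phi\big(x(\mu/z)^\ell\big)=1.
\]
So there are distinct $\mu,\mu'\in M_0$ whose terms equal $1$. The coefficient of $x(\mu\mu'/z)^\ell$ in $M^{(\ell)}\Phi=U$ is
\[
\sum_{\xi\in M}\Phi\big(x(\mu\mu'/(z\xi))^\ell\big)=1.
\]
All terms here are nonnegative, and those with $\xi=\mu$ and $\xi=\mu'$ both equal $1$. This is a contradiction.

Finally, let $M=\{1,2,3,4,6\}$. Then $M^{(5)}\Phi\equiv5^4U\equiv0\pmod5$. For $y$ outside five translates of $B$, the five values $\Phi(y\mu^{-5})$, $\mu\in M$, are therefore equal. So $([1]-[32])\Phi$ has width $O(\varepsilon)$. It is annihilated by $M$, and hence vanishes. Thus $\Phi(32^\ell x)<0$ for all $\ell$, contrary to Lemma~\ref{lem:width}(iii).
\end{proof}

\subsection{Layers with few holes}

Let $\Gamma\subseteq\Z_a\times\Z_v^\times\subseteq\Z_{av}$ be a packing with $\varepsilon$ holes. For $b\mid a$ with $bv\geq3$, put $U_b=\Z_{bv}^\times/\{\pm1\}$, and let $\pi_b$ now denote reduction to $U_b$. Up to sign, the elements of order $bv$ in $\Z_{av}$ are $(a/b)x$ with $x\in U_b$. Let $\Gamma_b$ and $E_b$ be the subsets of $U_b$ that correspond to elements of $\Gamma$ and to holes. Define
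\[
M_{b,c}=\{1\leq j\leq k/c:\ \gcd(j,b)=1\},\qquad M_b=M_{b,1}.
\]
A multiplier in $\{1,\ldots,k\}$ takes an element of order $bcv$ to one of order $bv$ exactly when it equals $cj$ with $j\in M_{b,c}$. Hence
\begin{equation}\label{eq:level}
\sum_{c\mid(a/b),\ c\leq k}M_{b,c}\,\pi_b(\Gamma_{bc})=U_b-E_b.
\end{equation}
We also have
\begin{equation}\label{eq:exclude}
|\Gamma_b|\leq|U_{bc}|-|M_{bc}||\Gamma_{bc}|\qquad(bc\mid a,\ 1<c\leq k).
\end{equation}
Indeed, by Lemma~\ref{lem:dilation}(i), the right side counts the elements of $U_{bc}$ outside $M_{bc}^{(-1)}\Gamma_{bc}$. Every $x$ with $\pi_b(x)\in\Gamma_b$ is among them. Otherwise $jx\in\Gamma_{bc}$ for some $j\in M_{bc}\subseteq M_b$, and $\pi_b(jx)$ would be counted twice in \eqref{eq:level}.

For $c\mid a$, let $\nu_c=|M_{a/c,c}|$. This is the number of $j\in\{1,\ldots,k\}$ with $\gcd(j,a)=c$.

\begin{lemma}\label{lem:balance}
There is $\kappa=\kappa(k)>0$ with the following property. Suppose that $\varepsilon\leq\kappa\varphi(av)$, and that $v>1$ or $a\geq3k$. Then
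\begin{equation}\label{eq:balance}
\nu_1=\nu_c\,\frac{\varphi(a)}{\varphi(a/c)}\qquad\text{for all }c\mid a\text{ with }c\leq k.
\end{equation}
If also $k\geq5$, then either $M_b$ is suitable and $|M_b|\geq3$ for all $b\mid a$, or
\begin{equation}\label{eq:small}
(k,a)\in\{(5,6),\ (6,6),\ (5,12),\ (10,21),\ (10,63)\}.
\end{equation}
\end{lemma}
\begin{proof}
Equation \eqref{eq:level} at $b=a$ gives $\nu_1|\Gamma_a|=|U_a|-|E_a|$. By \eqref{eq:exclude}, $|\Gamma_{a/c}|\leq\varepsilon$ for $1<c\leq k$. So \eqref{eq:level} at $b=a/c$ gives $\nu_c|\Gamma_a|=|U_{a/c}|+O_k(\varepsilon)$. The two sides of \eqref{eq:balance} therefore differ by $O_k(\varepsilon/|U_{a/c}|)$. They are integers and $|U_{a/c}|\geq\varphi(av)/(2k)$, so they are equal for small $\kappa$.

Let $k\geq5$. For a prime $q\mid a$, \eqref{eq:balance} says that $\nu_1=q\nu_q$ if $q^2\mid a$, and $\nu_1=(q-1)\nu_q$ otherwise. If $\nu_1\geq3$ and some prime in $(k/2,k]$ does not divide $a$, the first alternative holds. Two cases remain.

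\emph{Case 1: $\nu_1\leq2$.} No prime $q\geq5$ divides $a$. So $M_a=\{1,5\}$, $k\leq6$ and $6\mid a$. Taking $c=3,4,6$ in \eqref{eq:balance} excludes $9\mid a$, $8\mid a$ and $(k,a)=(6,12)$, respectively. This leaves the first three pairs in \eqref{eq:small}.

\emph{Case 2: every prime $q\in(k/2,k]$ divides $a$.} These primes are odd and have $\nu_q=1$. So they lie in $\{\nu_1,\nu_1+1\}$, and there is only one. The interval contains at least two primes for $k=5,7,8,9$, and for all $k\geq11$ by~\cite{Ramanujan}. Thus $k\in\{6,10\}$.

If $k=6$, then $\nu_1\geq4$ forces $a$ to be a power of $5$. Each $M_b$ is then $\{1,2,3,4,6\}$ or $\{1,\ldots,6\}$, and the first alternative holds. If $k=10$, then $\nu_1\in\{6,7\}$. This forces $\gcd(a,10)=1$ and $3\mid a$, so $\nu_1=6$. Taking $c=7,9$ excludes $49\mid a$ and $27\mid a$. Hence $a\in\{21,63\}$.
\end{proof}

For $v\geq3$, let $\lambda(v)$ be the least norm of a positive rational $x\neq1$ that is composed of primes at most $k$ not dividing $v$ and satisfies $x\equiv\pm1\pmod v$. Put $\lambda(v)=\infty$ if there is none. For such an $x$, the number $v$ divides the sum or the difference of its numerator and denominator. Hence
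\begin{equation}\label{eq:lambda}
\lambda(v)\geq\frac{\log(v/2)}{\log k!}.
\end{equation}
For odd $v$, taking $x=2^{\varphi(v)}$ shows that $\lambda(v)\leq\varphi(v)$.

\begin{proposition}\label{prop:gap}
Let $k\geq5$. There is $\kappa=\kappa(k,a)>0$ such that, for $v>1$ coprime to $k!$, a packing of $\Z_a\times\Z_v^\times$ with $\varepsilon\leq\kappa\lambda(v)$ holes exists only if $v$ is admissible.
\end{proposition}
\begin{proof}
Constants may depend on $k$ and $a$. Working downwards through the divisors of $a$, call $b$ \emph{active} if there is no active divisor $bc$ with $1<c\leq k$. By downward induction,
\begin{equation}\label{eq:active}
|U_b|-|M_b||\Gamma_b|=O(\varepsilon)\ \text{ if $b$ is active},\qquad |\Gamma_b|=O(\varepsilon)\ \text{ otherwise}.
\end{equation}
The first assertion follows from \eqref{eq:level}, and the second from \eqref{eq:exclude}.

Suppose that the first alternative of Lemma~\ref{lem:balance} holds. Measure width in $U_b$ using the group $\Lambda_b$ generated by the primes at most $k$ that do not divide $b$. We may take $\lambda=\lambda(v)$, and the maps $\pi_b$ do not increase width. For active $b$, Lemma~\ref{lem:repair} gives a set $\Phi_b$ with $M_b\Phi_b=U_b$. For other $b$, put $\Phi_b=\emptyset$. In both cases $\Phi_b-\Gamma_b$ has width $O(\varepsilon)$. By \eqref{eq:level}, so does
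\[
Z_b=\sum_{c\mid(a/b),\ c\leq k}M_{b,c}\,\pi_b(\Phi_{bc})-U_b.
\]
Each $M_{bc}\pi_b(\Phi_{bc})$ is an integer multiple of $U_b$. So for any $x\in\Lambda_b\setminus\{1\}$, the nonzero element $([1]-[x])\prod_cM_{bc}$ of $\Z[\Lambda_b]$ annihilates $Z_b$. By Lemma~\ref{lem:width}(i), every $Z_b$ is zero. Thus the sets $\Phi_b$ define a tiling.

It remains to treat \eqref{eq:small}. If $a=6$, identify $U_6$ with $U_3$ and $U_2$ with $U_1$, and use $\Lambda_6=\Lambda_3$ and $\Lambda_2=\Lambda_1$. Equation \eqref{eq:level} at $b=3$ gives $\{1,2\}\Gamma_6\leq U_6$. So Lemma~\ref{lem:repair} applies to $M_6=\{1,5\}$ with $M'=\{1,2\}$. The only other divisor that can be active is $1$, and $M_1$ is suitable. The argument above now goes through.

If $(k,a)=(10,21)$, the generators $\{1\}\times\Z_v^\times$ cover each element with nonzero first coordinate exactly once. The divisor $1$ is active, and Lemma~\ref{lem:repair} applied to $M_1$ supplies generators for the remaining elements.

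If $(k,a)=(5,12)$, the active divisors are $12$ and $2$. By \eqref{eq:level} and \eqref{eq:active}, both $3|\Gamma_2|$ and $2|\Gamma_2|$ equal $|U_1|+O(\varepsilon)$. If $(k,a)=(10,63)$, the active divisors are $63$ and $3$, and we get $7|\Gamma_3|=2|U_1|+O(\varepsilon)$ and $3|\Gamma_3|=|U_1|+O(\varepsilon)$. Both cases force $\varphi(v)=O(\varepsilon)$, which is impossible for small $\kappa$.
\end{proof}

\subsection{Lengths that meet the counting bound}

\begin{theorem}\label{thm:gap}
Fix $w\geq6$. For a length $L=an$ with core $L_0=an_0$, put
\[
\delta(L)=\frac{L}{2w-2}-K(L,w).
\]
\begin{enumerate}[(i)]
\item There is $\kappa=\kappa(w,a)>0$ such that $\kappa\log n_0-4w^2\leq\delta(L)\leq L_0/(2w-2)$.
\item On any set of lengths, $\delta(L)$ is bounded if and only if $L_0$ is bounded.
\item Let $a\mid w-1$, and let the prime $p\geq w$ fail {\rm(G)}. Then there is $\kappa>0$ such that $\delta(ap^r)\geq\exp(\kappa r)$ for all large $r$.
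\end{enumerate}
\end{theorem}
\begin{proof}
Take an optimal code, and discard the at most $4w^2$ codewords that have a nonzero difference of order at most $2w$. By Kneser's theorem, each remaining codeword has at least $2k$ nonzero differences. By Lemma~\ref{lem:critical}(i), those with exactly $2k$ are equi-difference. Let $s_1$ of them have exactly $2k$, and let $s_2$ have more. Then
\[
0\leq s_2\leq L-2k(s_1+s_2)\leq2k(\delta(L)+4w^2).
\]
The generators of the $s_1$ codewords give a packing of each layer. The total number of holes is
\begin{equation}\label{eq:holes}
L-2ks_1\leq2k(2k+1)(\delta(L)+4w^2).
\end{equation}
By Proposition~\ref{prop:gap}, there is therefore $\kappa'=\kappa'(w,a)>0$ with
\begin{equation}\label{eq:sum}
\delta(L)+4w^2\geq\kappa'\sum_v\lambda(v),
\end{equation}
where $v>1$ runs over the non-admissible divisors of $n$.

(i) The number $n_0$ is a product of distinct non-admissible prime powers. So \eqref{eq:sum} and \eqref{eq:lambda} give the lower bound. Lemma~\ref{lem:lift} gives the upper bound.

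(ii) By (i), it suffices to rule out a sequence of lengths with $\delta(L)$ bounded and $a\to\infty$. Consider the layer $v=1$, which has boundedly many holes by \eqref{eq:holes}. For large $a$, Lemma~\ref{lem:balance} shows that $M_a$ is suitable and $|M_a|\geq3$. There are finitely many possible sets $M_a$, and $\lambda(a)\to\infty$. So Lemma~\ref{lem:repair} gives a set $\Phi$ with $M_a\Phi=U_a$ that differs from $\Gamma_a$ in boundedly many elements.

Let $R=k!$. For large $a$, some prime power $q^t>k^R$ exactly divides $a$. Put $\eta=1+a/q$, which has order $q$ in $U_a$. We claim that $\eta$ is a power of $j^R$ for every $j\in M_a\setminus\{1\}$. For each prime $q'\mid a$, the component of $j^R$ modulo the $q'$-part of $a$ has order a power of $q'$, because $q'-1\mid R$. Hence $\langle j^R\rangle$ contains the component at $q$ alone. This component is not $1$. It lies in the cyclic $q$-group of residues congruent to $1$ modulo $q$, or modulo $4$ if $q=2$. The unique subgroup of order $q$ in that group is generated by $\eta$, which proves the claim.

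Let $\chi$ be a character of $U_a$ with $\chi(\eta)\neq1$. Since $q\mid R$, the claim shows that $q^2$ divides the order of $\chi(j)$ for each $j\in M_a\setminus\{1\}$. A root of unity whose order is not squarefree has trace zero over $\Q$. So $\chi(M_a)$ has the same trace as $1$, and is nonzero. From $M_a\Phi=U_a$ we get $\chi(\Phi)=0$. As this holds for all such $\chi$, we have $\eta\Phi=\Phi$.

Since $|\Phi|\to\infty$, the set $\Gamma_a$ eventually contains a pair $\gamma,\eta\gamma$. These have the same image in $U_{a/q}$, contrary to \eqref{eq:level} at $b=a/q$.

(iii) We use the following consequence of Yu's theorem on $p$-adic linear forms in logarithms~\cite{Yu}. For fixed $p$ and $k<p$ there is $C$ such that $\operatorname{ord}_p(x-1)\leq C\log(\|x\|+2)$ for every positive rational $x\neq1$ composed of primes at most $k$. Here $\operatorname{ord}_p$ is the $p$-adic valuation. Applying this to $x^2$ gives $r\leq C\log(2\lambda(p^r)+2)$. By Proposition~\ref{prop:G}, $p^r$ is not admissible, and \eqref{eq:sum} completes the proof.
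\end{proof}

\begin{remark}
The divisibility $a\mid w-1$ in Theorem~\ref{thm:known} is forced when $a\leq w-1$. If some $v>1$ is admissible, then \eqref{eq:balance} gives $\nu_c=\nu_a\varphi(a/c)$ for all $c\mid a$. Summing over $c$ gives $k=a\nu_a$.
\end{remark}

\begin{remark}
Let $3$ be a primitive root modulo a prime $p\geq5$. The elements $(1,3^i)\in\Z_4\times\Z_p$ with $0\leq i<(p-3)/2$ generate a CAC of weight five, since no quotient of their second coordinates is $-1$ or $-3$. The prime $p$ is not admissible, so $K(4p,5)=(p-3)/2$ by Theorem~\ref{thm:exact}. Thus $\delta(4p)=3/2$ while $L_0=4p$. Under Artin's primitive root conjecture, Theorem~\ref{thm:gap}(ii) therefore fails for $w=5$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{thm:exact} decides when $K(\frac{w-1}{d}n,w)=(n-1)/(2d)$ by a finite test on each prime factor of $n$, provided these factors exceed $\max(w-1,2d)$. For $w\geq6$ and arbitrary lengths, Theorem~\ref{thm:gap} shows that the counting bound is met up to a constant only when the construction of Lemma~\ref{lem:lift} already does so. In particular, for $w\geq6$ and a prime $p<w$, the formula of Theorem~\ref{thm:known} holds for at most finitely many $r$.

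We have not determined these exponents, nor the value of $K(L_0,w)$ for a general core. We also do not know which pairs $(w,a)$ have admissible primes, or whether the logarithm in Theorem~\ref{thm:gap}(i) is the correct order.

\begin{thebibliography}{99}

\bibitem{LT05} V. I. Levenshtein and V. D. Tonchev, ``Optimal conflict-avoiding codes for three active users,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2005, pp. 535--537.

\bibitem{SWC10} K. W. Shum, W. S. Wong, and C. S. Chen, ``A general upper bound on the size of constant-weight conflict-avoiding codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, pp. 3265--3276, 2010.

\bibitem{SW10} K. W. Shum and W. S. Wong, ``A tight asymptotic bound on the size of constant-weight conflict-avoiding codes,'' \emph{Des. Codes Cryptogr.}, vol. 57, pp. 1--14, 2010.

\bibitem{MMSJ07} K. Momihara, M. M\"uller, J. Satoh, and M. Jimbo, ``Constant weight conflict-avoiding codes,'' \emph{SIAM J. Discrete Math.}, vol. 21, pp. 959--979, 2007.

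\bibitem{LWXZ} Y.-H. Lo, T.-L. Wong, K. Xu, and Y. Zhang, ``Optimal constant-weight and mixed-weight conflict-avoiding codes,'' arXiv:2407.11554, 2024.

\bibitem{WXLSZ} T.-L. Wong, K. Xu, Y.-H. Lo, K. W. Shum, and Y. Zhang, ``Multichannel conflict-avoiding codes for expanded scenarios,'' arXiv:2602.22081, 2026.

\bibitem{XL} D. Xie and J. Luo, ``Optimal equi-difference conflict-avoiding codes,'' arXiv:1809.09300, 2018.

\bibitem{Momihara07} K. Momihara, ``Necessary and sufficient conditions for tight equi-difference conflict-avoiding codes of weight three,'' \emph{Des. Codes Cryptogr.}, vol. 45, pp. 379--390, 2007.

\bibitem{YFG} Z. Yuan, R. Feng, and G. Ge, ``On the existence and nonexistence of splitter sets,'' arXiv:2507.06578, 2025.

\bibitem{YCFG} Z. Yuan, T. Chen, R. Feng, and G. Ge, ``New results on limited magnitude error correcting codes,'' arXiv:2607.05026, 2026.

\bibitem{TV06} T. Tao and V. H. Vu, \emph{Additive Combinatorics}. Cambridge Univ. Press, 2006.

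\bibitem{Kemperman} J. H. B. Kemperman, ``On small sumsets in an abelian group,'' \emph{Acta Math.}, vol. 103, pp. 63--88, 1960.

\bibitem{Lev} V. F. Lev, ``Critical pairs in abelian groups and Kemperman's structure theorem,'' arXiv:math/0508179, 2005.

\bibitem{Olson} J. E. Olson, ``On the sum of two sets in a group,'' \emph{J. Number Theory}, vol. 18, pp. 110--120, 1984.

\bibitem{Tijdeman} R. Tijdeman, ``Decomposition of the integers as a direct sum of two subsets,'' in \emph{Number Theory (Paris, 1992--1993)}. Cambridge Univ. Press, 1995, pp. 261--276.

\bibitem{HK} P. Horak and D. Kim, ``Algebraic method in tilings,'' arXiv:1603.00051, 2016.

\bibitem{GT} R. Greenfeld and T. Tao, ``The structure of translational tilings in $\Z^d$,'' arXiv:2010.03254, 2020.

\bibitem{Ehrenpreis} L. Ehrenpreis, ``A new proof and an extension of Hartogs' theorem,'' \emph{Bull. Amer. Math. Soc.}, vol. 67, pp. 507--509, 1961.

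\bibitem{Ramanujan} S. Ramanujan, ``A proof of Bertrand's postulate,'' \emph{J. Indian Math. Soc.}, vol. 11, pp. 181--182, 1919.

\bibitem{Yu} K. Yu, ``$p$-adic logarithmic forms and group varieties III,'' \emph{Forum Math.}, vol. 19, pp. 187--280, 2007.

\end{thebibliography}
\end{document}
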